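\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\cc{\mathbb C}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\const{\operatorname{const}}
\def\wt{\widetilde}

\title{On the quantization of the density of closed gaps in Hill's equation with a trigonometric polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Hill's equation whose potential is a real trigonometric polynomial, and its {\it closed gaps}: the spectral values at which all solutions are periodic or all are antiperiodic. To decide when they occur is the classical {\it coexistence problem}. In degree one no gap is closed. For the Whittaker--Hill equation, which has degree two, closed gaps appear only when a certain parameter is an integer. We solve the problem in every degree, up to a set of gaps of density zero. If the least period is $2\pi$, then the closed gaps have density $0$ or $\frac12$. The second case occurs exactly for the Whittaker--Hill potentials with integer parameter and for the potentials $w^2+w'+\const$ with $w(x+\pi)=-w(x)$. In particular, the density of open gaps always exists and is the reciprocal of an integer, and we obtain the list of all semifinite-gap trigonometric polynomials. The proof expresses the triviality of the monodromy through canonical solutions at an irregular singular point in complex time, and then counts zeros.
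\end{abstract}

\section{Introduction}
\subsection{Main results}

We deal with the equation
\begin{equation}
Hy=-y''+V(x)y=\la y,\qquad V(x)=\sum_{|m|\le N}v_me^{imx},\quad v_{-m}=\bar v_m,\quad v_N\ne0,\quad N\geq1.
\label{hill}
\end{equation}
Its monodromy operator $M=M(\la)$ acts on solutions by $(My)(x)=y(x+2\pi)$. Put $\Delta=\operatorname{tr}M$. The roots of $\Delta^2=4$ form a sequence
$$\la_0<\la_1^-\le\la_1^+<\la_2^-\le\la_2^+<\dots,\qquad \Delta(\la_0)=2,\quad\Delta(\la_n^\pm)=2(-1)^n.$$
The intervals $(\la_n^-,\la_n^+)$ are the gaps in the spectrum of $H$ on the line, also called instability zones.

\begin{definition}
The $n$-th gap is {\it closed} if $\la_n^-=\la_n^+$, and {\it open} otherwise. The {\it density} of a set of gaps is the natural density of the set of their indices.
\end{definition}

The $n$-th gap is closed exactly when $M(\la_n^\pm)=(-1)^n\operatorname{Id}$, that is, when the monodromy is projectively trivial. The coexistence problem \cite[Chapter 7]{MW} asks when this happens. The following facts are known.

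\begin{itemize}
\item For $N=1$ (the Mathieu equation) all gaps are open \cite{Ince}.
\item For $V=A\cos x+B\cos2x$, $B\neq0$ (the Whittaker--Hill equation), closed gaps exist if and only if $A^2=-2d^2B$ for an integer $d\ge0$. In that case all but finitely many gaps with $n\equiv d-1\pmod2$ are closed \cite[Theorem 7.9]{MW}, \cite{DM}.
\item Operators for which every second gap is eventually closed are called {\it semifinite-gap}. Hemery and Veselov \cite{HV} obtained further examples by applying Darboux transformations to the Whittaker--Hill operator.
\item If $w(x+\pi)=-w(x)$, then the Darboux partner of $V=w^2+w'$ is a translate of $V$, see \cite{DF}. This forces all even gaps to be closed.
\item The potential has period $2\pi/p$ if and only if all gaps with index not divisible by $p$ are closed. This goes back to Borg \cite{Borg} and Hochstadt \cite{Ho}.
\item In arbitrary degree the lengths of the gaps were studied asymptotically: for small potentials by Arnold \cite{Ar}, and for large $n$ by Grigis \cite{Gr}.
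\end{itemize}

The first two results rest on three-term recurrences for the Fourier coefficients of solutions, which are not available in general when $N\ge3$. Asymptotic formulas do not decide the matter when their leading terms cancel. As far as we know, the following form of the coexistence problem has remained open in the degrees $N\geq3$.

\medskip
{\bf Problem A.} {\it Find all trigonometric polynomials for which a positive proportion of the gaps is closed, and find the possible proportions.}
\medskip

Our main theorem solves it.

\begin{theorem}\label{main}
Let $V$ be a real trigonometric polynomial with least period $2\pi$. Then its closed gaps have density zero, unless
\begin{equation}
V=w^2+dw'+\const,\qquad w(x+\pi)=-w(x),
\label{exc}
\end{equation}
where $w\neq0$ is a real trigonometric polynomial, $d$ is a positive integer, and either $d=1$ or $\deg w=1$. For these exceptional potentials all but finitely many gaps with $n\equiv d-1\pmod 2$ are closed, and the closed gaps of the other parity have density zero.
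\end{theorem}

\begin{corollary}\label{cor}
Let $V$ be a real trigonometric polynomial with least period $2\pi/p$. Its open gaps have density $\frac1{2p}$ if $p^{-2}V(x/p)$ is exceptional, and density $\frac1p$ otherwise. It is semifinite-gap if and only if $p$ is even or $p^{-2}V(x/p)$ is exceptional.
\end{corollary}

Indeed, the monodromy for $V$ at $\la$ is the $p$-th power of the monodromy for $p^{-2}V(x/p)$ at $\la/p^2$. So the gaps of $V$ with index not divisible by $p$ are closed, and its gap $pn$ is open exactly when the $n$-th gap of $p^{-2}V(x/p)$ is open.

\begin{remark}
The exceptional potentials with $\deg w=1$ are, up to translation and an additive constant, the Whittaker--Hill potentials with integer $d\geq1$. Every exceptional potential has degree $N\equiv2\pmod4$. Thus, in all other degrees, a potential with least period $2\pi$ has almost all gaps open, whatever its coefficients are. The theorem does not say that a set of closed gaps of density zero is finite; see Subsection \ref{state}.
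\end{remark}

\subsection{Idea of the proof and plan of the paper}

The approach comes from the work of Glutsyuk, Kleptsyn, Filimonov and Schurov \cite{GKFS} on the Josephson equation. They substitute $\tau=e^{it}$ and view the period map as the monodromy of a linear equation with irregular singularities at $0$ and $\infty$. Projective triviality of the monodromy then forces the Stokes matrices to be trivial and the formal exponent to be an integer, and the Argument Principle is applied to the resulting single-valued solutions.

For equation (\ref{hill}) there are $N$ Stokes matrices, and for large $N$ their product can be scalar while the factors are nontrivial. So one closed gap does not give integrality. We show that a set of closed gaps of positive upper density does.

In Subsections \ref{large} and \ref{count} we write the triviality of the monodromy as the vanishing of a sum of $N$ terms built from canonical solutions. On each residue class of gaps modulo $N$ this sum is interpolated by a holomorphic function of subexponential growth. Jensen's formula shows that either the closed gaps of the class have density zero, or a certain identity holds for all $\la$.

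In Subsection \ref{cont} we continue this identity around the ends of the open gaps. The continuation moves it to other residue classes, and we find that the classes where it holds are all the even ones or all the odd ones. In Subsection \ref{integ} we deduce that at the ends of the open gaps of this parity every second Stokes multiplier vanishes. This gives elementary eigenfunctions and the integrality of the formal exponent. In Subsection \ref{form} we show that the Wronskian of these eigenfunctions has no zeros, which yields (\ref{exc}).

Section 2 collects the background. The use of Wronskians of canonical solutions as coordinates is standard, see \cite{Sib,GMN}. Lemma \ref{inter} is a version of the Liouville-type argument of inverse spectral theory \cite{Borg,Ho}, and the operators it produces are Darboux--Crum transformations \cite{Crum}.

\section{Preliminaries}

Adding a constant to $V$ and translating $x$ affect neither the set of closed gaps nor the form (\ref{exc}). So we assume that
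$$\la_0=0,\qquad v_N=-v<0,$$
and we write $\la=k^2$. We put $W(f,g)=fg'-f'g$. The letters $c$ and $C$ denote positive constants depending on $V$.

\subsection{Floquet solutions and the quasimomentum}

The facts in this subsection are classical, see \cite{MW,Mar}. Let $\vartheta_1,\vartheta_2$ be the solutions with initial data $(1,0)$ and $(0,1)$ at $x=0$. In this basis the entries of $M$ are entire in $\la$ and are $O(e^{C|k|})$. One has $\sqrt{\la_n^\pm}=\frac n2+O(\frac1n)$.

The closed gaps are double zeros of $\Delta^2-4$. The ends of the open gaps and the point $\la_0$ are simple zeros. We call them {\it edges}. The {\it index} of an edge is the index of its gap, and the index of $\la_0$ is $0$. At an edge of index $m$ the operator $M-(-1)^m$ is nilpotent and nonzero.

For $\im k>0$ the eigenvalues of $M$ are $\mu^{\pm1}$, where $\mu=e^{2\pi i\nu}$ and $|\mu|<1$. The quasimomentum $\nu(k)$ is holomorphic, and it tends to $m/2$ as $k$ tends to the nonnegative square root of an edge of index $m$. The eigenvectors are
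\begin{equation}
\psi=\vartheta_1+\frac{\mu-\vartheta_1(2\pi)}{\vartheta_2(2\pi)}\vartheta_2,\qquad
\psi^*=\vartheta_1+\frac{\mu^{-1}-\vartheta_1(2\pi)}{\vartheta_2(2\pi)}\vartheta_2,
\label{floq}
\end{equation}
so that $M\psi=\mu\psi$ and $M\psi^*=\mu^{-1}\psi^*$. For $\im k<0$ we set $\nu(k)=-\nu(-k)$ and keep the formulas for $\mu,\psi,\psi^*$. As $k\to\infty$ with $|\im k|\ge1$, locally uniformly in $x\in\rr$,
\begin{equation}
\nu=k+O(k^{-1}),\qquad \psi=e^{ikx}(1+O(k^{-1})),\qquad \psi'/\psi=ik+O(k^{-1}).
\label{asfloq}
\end{equation}
The last two formulas hold for $\psi^*$ with $-k$ in place of $k$.

Now regard $\nu,\psi,\psi^*$ as germs at a point of the upper half of the $\la$-plane, with $k$ in the first quadrant. Since $\Delta=2\cos2\pi\nu$, they continue meromorphically along every path that avoids the edges. Let $\Gamma_E$ be the loop that goes through the upper half-plane to an edge $E$ of index $m$, turns once around it and comes back. As $E$ is a simple zero of $\Delta^2-4$, continuation along $\Gamma_E$ acts by
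\begin{equation}
(\nu,\psi,\psi^*)\mapsto(m-\nu,\psi^*,\psi).
\label{loop}
\end{equation}

\subsection{Operators commuting with the monodromy}

\begin{lemma}\label{inter}
Let $t\in\rr$ and let $d\ge0$ be an integer. Let $S(\la)\not\equiv0$ be a linear operator on the solution space whose matrix in the basis $\vartheta_1,\vartheta_2$ is entire of finite order. Suppose that $S\psi=\kappa\psi$ and $S\psi^*=\kappa^*\psi^*$, where
$$|\kappa|\le C|k|^d|e^{ikt}|,\qquad|\kappa^*|\le C|k|^d|e^{-ikt}|\qquad\text{for large $k$ with }\im k\ge1.$$
Then there is a differential operator $D\neq0$ in $x$ of order $d'\le d$, with entire coefficients independent of $\la$, such that $(Sy)(x-t)=(Dy)(x)$ for all $\la$ and all solutions $y$. If $D=a_0\partial^{d'}+a_1\partial^{d'-1}+\dots$, with $a_1=0$ when $d'=0$, then $a_0$ is constant and
\begin{equation}
V(x-t)-V(x)=2a_1'(x)/a_0.
\label{crum}
\end{equation}
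\end{lemma}

\begin{proof}
We have $(Sy)(x-t)=A(x,\la)y(x)+B(x,\la)y'(x)$, where $A$ and $B$ are entire, and of finite order in $\la$. Fix a real $x$ and substitute $y=\psi$ and $y=\psi^*$. By (\ref{asfloq}), both $A+B\psi'/\psi$ and $A+B\psi^{*\prime}/\psi^*$ are $O(|k|^d)$. Hence $A=O(|k|^d)$ and $B=O(|k|^{d-1})$ for $\im k\ge1$, and by evenness for $\im k\le-1$. The Phragm\'en--Lindel\"of principle extends these bounds to the strip $|\im k|\le1$. Therefore
$$A=\sum_{2l\le d}A_l(x)\la^l,\qquad B=\sum_{2l+1\le d}B_l(x)\la^l$$
for real $x$, and then for all $x$. Put $D=\sum A_lH^l+\sum B_l\,\partial H^l$.

Let $\wt H$ be the operator with potential $V(x-t)$. The differential operator $DH-\wt HD$ annihilates all solutions of (\ref{hill}) for all $\la$, so it is zero. Its coefficients at $\partial^{d'+1}$ and $\partial^{d'}$ give $a_0'=0$ and (\ref{crum}).
\end{proof}

For completeness we derive from this the theorem of Borg and Hochstadt mentioned in the introduction.

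\begin{proposition}\label{borg}
If the least period of $V$ is $2\pi$, then the indices of the open gaps generate the group $\zz$.
\end{proposition}

\begin{proof}
Suppose that they are all divisible by some $p\ge2$. The operator
$$S=\cos\frac{2\pi\nu}p+\frac{\sin(2\pi\nu/p)}{\sin2\pi\nu}\Bigl(M-\frac\Delta2\Bigr)$$
multiplies $\psi$ and $\psi^*$ by $e^{2\pi i\nu/p}$ and $e^{-2\pi i\nu/p}$. By (\ref{loop}) it is single-valued in $\la$. It is bounded near each edge, since there both sines vanish to the first order in $\nu$. It is bounded near each closed gap, since there $M-\Delta/2$ vanishes and $\sin2\pi\nu$ has a simple zero. So $S$ is entire. It has finite order, because $(4-\Delta^2)S=O(e^{C|k|})$. Lemma \ref{inter} with $d=0$ and $t=2\pi/p$ shows that $V$ has period $2\pi/p$, a contradiction.
\end{proof}

\subsection{The irregular singular point: canonical solutions}

In the variable $\tau=e^{ix}$ equation (\ref{hill}) has two irregular singular points, $0$ and $\infty$. We work near $\tau=\infty$, that is, for $\im x\to-\infty$. Take $\sigma_0$ so large that $V\ne0$ for $\im x\le-\sigma_0$. In this half-plane choose holomorphic functions $h$ and $\zeta$ with
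$$h^4=-V,\qquad h\sim v^{1/4}e^{iNx/4},\qquad\zeta'=ih^2.$$
For $j\in\zz$ put
$$x_j=\frac{2\pi j}N,\qquad \Pi_j=\Bigl\{\im x\le-\sigma_0,\ |\re x-x_j|\le\frac{5\pi}{2N}\Bigr\}.$$

\begin{proposition}\label{canon}
For each $j$ there is a solution $y_j(x,\la)$, entire in both variables, such that
\begin{equation}
y_j\sim h^{-1}e^{-(-1)^j\zeta},\qquad y_j'\sim-(-1)^j\zeta'y_j\qquad\text{as }\im x\to-\infty\text{ in }\Pi_j.
\label{sub}
\end{equation}
It spans the space of solutions that decay along the ray $x_j-i\sigma$, $\sigma\to+\infty$. For fixed $x$ the functions $y_j$ and $y_j'$ have order at most $1$ in $\la$.
\end{proposition}

This is the classical construction of subdominant solutions, see \cite[Chapters 6, 7]{Ol} and \cite{Sib}. The function $Y=hy$ satisfies $d^2Y/d\zeta^2=(1+b)Y$, where $b$ is affine in $\la$ and $b=O((1+|\la|)\zeta^{-2})$. Iteration of the corresponding Volterra equation gives (\ref{sub}), the entire dependence on $\la$, and the bound $O(e^{C|\la|})$ at any fixed point.

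The asymptotics (\ref{sub}) do not involve $\la$. Hence
\begin{equation}
W(y_j,y_{j+1})=2i(-1)^j,\qquad My_{j+N}=c_jy_j,
\label{wr}
\end{equation}
where the constants $c_j\ne0$ do not depend on $\la$. Up to constant factors, the Wronskians $W(y_{j-1},y_{j+1})$ are the Stokes multipliers.

For a solution $f$ put
$$u_j(f)=\frac{W(y_j,y_{j+1})}{W(y_j,f)W(y_{j+1},f)}.$$
The Pl\"ucker relation gives, for $i<j$ and any solution $g$,
\begin{equation}
\frac{W(y_i,y_j)}{W(y_i,f)W(y_j,f)}=\sum_{l=i}^{j-1}u_l(f),\qquad
\frac{W(y_{j+1},g)}{W(y_{j+1},f)}-\frac{W(y_j,g)}{W(y_j,f)}=W(f,g)u_j(f),
\label{pl}
\end{equation}
provided that the denominators are nonzero. We will mostly use the projective coordinates of the $y_j$ in the Floquet basis,
$$\xi_j=\frac{W(y_j,\psi^*)}{W(y_j,\psi)}.$$
By (\ref{wr}) we have $W(y_{j+N},f)=c_jW(y_j,Mf)$. Together with (\ref{pl}) this yields
\begin{equation}
\xi_{j+N}=\mu^{-2}\xi_j,\qquad\xi_{j+1}-\xi_j=W(\psi,\psi^*)\,u_j(\psi).
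\label{xi}
\end{equation}

\subsection{Functions of bounded type}

A meromorphic function in the upper half-plane is {\it of bounded type} if it is a quotient of two bounded holomorphic functions. Such functions form a field. We need two classical theorems.

\begin{theorem}[Krein, see \cite{Le}]\label{krein}
An entire function $f$ of exponential type with $\int_\rr(1+k^2)^{-1}\log^+|f(k)|\,dk<\infty$ is of bounded type in the upper half-plane.
\end{theorem}

\begin{theorem}[Ahlfors--Heins \cite{AH}]\label{ah}
Let $f\not\equiv0$ be of bounded type in the upper half-plane. Then there is $a\in\rr$ such that for each $\theta\in(0,\pi)$
$$\log|f(re^{i\theta})|=ar\sin\theta+o(r)$$
as $r\to\infty$ outside a set of finite logarithmic measure.
\end{theorem}

The latter is usually stated for bounded functions. One applies it to the numerator and to the denominator.

\section{Closed gaps and monodromy: proof of Theorem \ref{main}}

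From now on the least period of $V$ is $2\pi$. We put
$$\Sigma=\{|\arg k|\le3\pi/8,\ |k|\ge R\},\qquad\gamma=\frac1{2N},$$
with $R$ large enough. A quantity is called {\it negligible} if it is $O(e^{-c|k|\log|k|})$ for some $c>0$.

\subsection{Canonical solutions for large $\la$}\label{large}

\begin{lemma}\label{lg}
For $k\in\Sigma$ and $0\le j\le N$ one has $y_j(x_j)\ne0$ and
$$\frac{y_j'(x_j)}{y_j(x_j)}=-ik+O(1),\qquad\log\Bigl|\frac{y_j(x_j)}{y_0(0)}\Bigr|=O(|k|^{1-\gamma}),\qquad\log|y_0(0)|\ge c|k|\log|k|.$$
\end{lemma}

\begin{proof}
The function $U(\sigma)=y_j(x_j-i\sigma)$, $\sigma\ge0$, satisfies $U''=qU$, where
$$q=\la+\rho_j,\qquad\rho_j(\sigma)=-V(x_j-i\sigma)=ve^{N\sigma}+O(e^{(N-1)\sigma}).$$
Choose $\sigma_1\geq\sigma_0$ such that $|\arg\rho_j|\le\pi/8$ and $|\rho_j|\asymp e^{N\sigma}$ for $\sigma\ge\sigma_1$. Since $|\arg\la|\le3\pi/4$ and $|\la|$ is large, for all $\sigma\ge0$ we have
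$$|q|\asymp|\la|+e^{N\sigma},\qquad\re\sqrt q\ge c|q|^{1/2},\qquad q',q''=O(e^{N\sigma}).$$
Hence
$$\int_0^\infty\bigl|q^{-1/4}(q^{-1/4})''\bigr|\,d\sigma\le C\int_0^\infty\frac{e^{N\sigma}d\sigma}{(|\la|+e^{N\sigma})^{3/2}}=O(|k|^{-1}).$$
By the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Ol}, the decaying solution is a multiple of $q^{-1/4}\exp(-\int_0^\sigma\sqrt q)(1+\delta)$, where $\delta$ and $\delta'/\sqrt q$ are $O(k^{-1})$ and $\delta\to0$ as $\sigma\to\infty$. So $U(0)\ne0$ and $U'(0)/U(0)=-k+O(1)$. As $y_j'=iU'$, the first formula follows.

On our ray $(-1)^j\zeta=\int_{\sigma_1}^\sigma\sqrt{\rho_j}+\const$. Comparison with (\ref{sub}) as $\sigma\to\infty$ gives $|y_j(x_j)|\asymp|k|^{-1/2}e^{\re I_j}$, where
$$I_j=\int_0^{\sigma_1}\sqrt{\la+\rho_j}\,d\sigma+\int_{\sigma_1}^\infty g(\rho_j)\,d\sigma,\qquad g(\rho)=\sqrt{\la+\rho}-\sqrt\rho.$$
For $|\arg\rho|\le\pi/8$ we have
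$$|g(\rho)|\le\frac{C|\la|}{(|\la|+|\rho|)^{1/2}},\qquad|g'(\rho)|\le\frac{C|\la|}{|\rho|^{1/2}(|\la|+|\rho|)}.$$
Since $\rho_j-\rho_0=O(e^{(N-1)\sigma})$ and $\frac N2-1\le\frac N2(1-\gamma)$, we get
$$|I_j-I_0|\le C+C\int_0^\infty\frac{|\la|\,e^{N(1-\gamma)\sigma/2}}{|\la|+e^{N\sigma}}\,d\sigma=O(|k|^{1-\gamma}).$$

Finally, let $\sigma_2=\frac1N\log|\la|$. Then $\re\int_0^{\sigma_2}\sqrt{\la+\rho_0}\ge c|k|\sigma_2$, while $\int_{\sigma_1}^{\sigma_2}|\rho_0|^{1/2}$ and $\int_{\sigma_2}^\infty|g(\rho_0)|$ are $O(|k|)$. This proves the last inequality.
\end{proof}

The solution $\psi$ branches at the edges. Near the real $k$-axis we replace it by $\varphi=\vartheta_1+ik\vartheta_2$, which is entire in $k$.

\begin{lemma}\label{phi}
Let $k\in\Sigma$ and $0\le j\le N$. Then
\begin{equation}
W(y_j,\varphi)=2ik\,y_j(x_j)\,e^{ikx_j}(1+O(k^{-1})).
\label{wphi}
\end{equation}
If in addition $|\im k|\ge1$, then the same formula holds for $W(y_j,\psi)$, and
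\begin{equation}
W(y_j,\varphi)=\beta\,W(y_j,\psi)(1+\text{\rm negligible}),
\label{close}
\end{equation}
where $\beta=1+O(k^{-1})$ does not depend on $j$.
\end{lemma}

\begin{proof}
We evaluate the Wronskians at $x_j$ and use the first formula of Lemma \ref{lg}. For $|\im k|\le1$ one has $\varphi=e^{ikx}+O(k^{-1})$ and $\varphi'=ike^{ikx}+O(1)$ on $[0,2\pi]$, which gives (\ref{wphi}) in this strip. For $|\im k|\ge1$ the formula for $W(y_j,\psi)$ follows in the same way from (\ref{asfloq}).

In the latter region $u_0(\psi),\dots,u_{N-1}(\psi)$ are therefore negligible, by (\ref{wr}) and Lemma \ref{lg}. By (\ref{xi}),
$$(\mu^{-2}-1)\xi_0=W(\psi,\psi^*)\sum_{j=0}^{N-1}u_j(\psi).$$
Here $|\mu^{-2}-1|\ge\frac12$ and $W(\psi,\psi^*)=O(k)$. So $\xi_0$ is negligible, and then so are $\xi_1,\dots,\xi_N$. By (\ref{asfloq}) we have $\varphi=\beta\psi+\beta^*\psi^*$ with $\beta-1,\beta^*=O(k^{-1})$. Thus $W(y_j,\varphi)=W(y_j,\psi)(\beta+\beta^*\xi_j)$. This proves (\ref{close}), and with it (\ref{wphi}) for $|\im k|\ge1$.
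\end{proof}

\begin{proposition}\label{bt}
The ratios $W(y_j,\psi)/W(y_0,\psi)$, $0\le j\le N$, are of bounded type in the half-plane $\im k>0$.
\end{proposition}

\begin{proof}
Let $0\le i<j\le N$. The first identity in (\ref{pl}) with $f=\varphi$, together with Lemmas \ref{lg} and \ref{phi}, gives
$$\log|W(y_i,y_j)|\le C|\im k|+C|k|^{1-\gamma},\qquad k\in\Sigma.$$
The function $W(y_i,y_j)$ is even and entire in $k$, of order at most $2$. The two angles not covered by $\pm\Sigma$ have opening $\pi/4$. So it has exponential type, by the Phragm\'en--Lindel\"of principle. By Theorem \ref{krein} it is of bounded type.

Next, $W(y_0,y_N)\not\equiv0$. Otherwise $y_0$ would be an eigenvector of $M$ for all $\la$, and both eigenvalues would be entire in $\la$. One of them equals $\mu$ on $\cc\setminus[0,\infty)$, so it would be bounded and hence constant. This contradicts (\ref{asfloq}).

Now $W(y_0,y_N)y_j=W(y_j,y_N)y_0+W(y_0,y_j)y_N$ and $W(y_N,\psi)=c_0\mu W(y_0,\psi)$. Hence
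$$\frac{W(y_j,\psi)}{W(y_0,\psi)}=\frac{W(y_j,y_N)+c_0\mu W(y_0,y_j)}{W(y_0,y_N)}.$$
Since $|\mu|<1$, the proposition follows.
\end{proof}

\subsection{Counting the closed gaps in a residue class}\label{count}

For $\im k>0$ put
$$\omega=e^{2\pi i/N},\qquad z=e^{4\pi i\nu/N},\qquad\eta_j=z^j\xi_j.$$
Since $z^N=\mu^2$, the sequence $\eta_j$ is $N$-periodic, by (\ref{xi}). Consider its Fourier coefficients
$$\hat\eta_n=\sum_{j=0}^{N-1}\omega^{-nj}z^j\xi_j,\qquad n\in\zz/N\zz.$$
They are meromorphic in $k$.

\begin{definition}
A residue class $n\in\zz/N\zz$ is {\it degenerate} if $\hat\eta_n\equiv0$.
\end{definition}

\begin{lemma}\label{dens}
If the class $n$ is not degenerate, then the closed gaps with indices in this class have density zero.
\end{lemma}

\begin{proof}
Put
$$G=\sum_{j=0}^{N-1}\omega^{-nj}z^j\frac{u_j(\psi)}{u_0(\psi)},\qquad\im k>0.$$
By (\ref{xi}),
$$W(\psi,\psi^*)\,u_0(\psi)\,G=(\omega^nz^{-1}-1)\hat\eta_n.$$
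As $|z|<1$, we get $G\not\equiv0$. By Proposition \ref{bt}, $G$ is of bounded type.

We approximate $G$ by a function that is holomorphic across the real axis. By (\ref{wr}) and (\ref{wphi}),
$$\wt\mu:=\frac{W(y_0,M\varphi)}{W(y_0,\varphi)}=\frac{W(y_N,\varphi)}{c_0W(y_0,\varphi)}=e^{2\pi ik}(1+O(k^{-1})),\qquad k\in\Sigma.$$
So $\wt\mu=e^{2\pi i\wt\nu}$, where $\wt\nu=k+O(k^{-1})$ is holomorphic in $\Sigma$. Put
$$\wt z=e^{4\pi i\wt\nu/N},\qquad\wt G=\sum_{j=0}^{N-1}\omega^{-nj}\wt z^{\,j}\frac{u_j(\varphi)}{u_0(\varphi)}.$$
This function is holomorphic in $\Sigma$ and has three properties.

1) {\it One has $\log|\wt G|\le C|k|^{1-\gamma}$.} Indeed, by Lemmas \ref{lg} and \ref{phi},
$$|u_j(\varphi)/u_0(\varphi)|=|e^{-2ikx_j}|\exp O(|k|^{1-\gamma}),\qquad|\wt z^{\,j}|\asymp|e^{2ikx_j}|.$$

2) {\it The difference $\wt G-G$ is negligible for $k\in\Sigma$, $\im k\ge1$.} By (\ref{close}), the difference $\wt\nu-\nu$ is negligible, and corresponding terms of the two sums differ by a factor $1+{}$negligible. The terms themselves were bounded in 1).

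3) {\it If the $m$-th gap is closed, $m\equiv n\pmod N$ and $m$ is large, then $\wt G$ vanishes at $k=\sqrt{\la_m^\pm}$.} At this point $M=(-1)^m$. So $\wt\mu=(-1)^m$, and since $\wt\nu=\frac m2+O(\frac1m)$, we have $\wt\nu=\frac m2$ and $\wt z=\omega^n$. Also $y_N$ is proportional to $y_0$, so $\sum_{j=0}^{N-1}u_j(\varphi)=0$ by (\ref{pl}).

Let $a$ be the number given by Theorem \ref{ah} for $G$, and fix $\theta\in(0,\frac1{20})$. For every large $t$ the segment $[t,(1+\theta)t]$ contains a point $r$ outside the exceptional set of that theorem. By 2), at $k_t=re^{i\theta}$ we have
$$\log|\wt G(k_t)|\ge-2(|a|+1)\theta t.$$
The disk $|k-k_t|\le t/2$ lies in $\Sigma$, and the disk $|k-k_t|\le t/4$ contains the segment $[t,9t/8]$. By Jensen's formula and 1), the number of zeros of $\wt G$ on this segment is at most
$$\frac{Ct^{1-\gamma}+2(|a|+1)\theta t}{\log2}.$$
Since $\theta$ is arbitrarily small, this number is $o(t)$. Summing over a geometric sequence of segments, we see that $\wt G$ has $o(t)$ zeros on $[R,t]$. Together with 3) this proves the lemma.
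\end{proof}

\subsection{Continuation around the open gaps: the degenerate classes are those of one parity}\label{cont}

\begin{lemma}\label{parity}
Suppose that there is a degenerate class. Then $N=2L$ is even, and there is $\eps=\pm1$ such that the degenerate classes are exactly those with $(-1)^n=\eps$. Moreover,
\begin{equation}
W\bigl((M-\eps)y_{j+L},\,y_j\bigr)=0\qquad\text{for all }j\in\zz,\ \la\in\cc.
\label{half}
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be degenerate, and let $E$ be an edge of index $m$. Continue the identity $\hat\eta_n=0$ along $\Gamma_E$ and then along $\Gamma_{\la_0}$. The solutions $y_j$ are entire in $\la$ and do not change. By (\ref{loop}), the triple $(\nu,\psi,\psi^*)$ becomes $(\nu+m,\psi,\psi^*)$. So the $\xi_j$ return to themselves, while $z$ is multiplied by $\omega^{2m}$. We obtain $\hat\eta_{n-2m}=0$.

By Proposition \ref{borg}, the set of degenerate classes is therefore invariant under $n\mapsto n+2$. It is not all of $\zz/N\zz$, since $\xi_1\ne\xi_0$ by (\ref{xi}). This proves the first statement.

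The sequence $\eta_j$ thus contains only harmonics $\omega^{nj}$ with $(-1)^n=-\eps$. Hence $\eta_{j+L}=-\eps\eta_j$. As $z^L=\mu$, this means that
$$\xi_{j+L}=-\eps\mu^{-1}\xi_j.$$
The operator $M-\eps$ multiplies the coordinate $W(y,\psi^*)/W(y,\psi)$ of a solution $y$ by $(\mu-\eps)/(\mu^{-1}-\eps)=-\eps\mu$. So $(M-\eps)y_{j+L}$ and $y_j$ have the same coordinate. This gives (\ref{half}) on an open set of values of $\la$, and hence for all $\la$.
\end{proof}

\subsection{Integrality of the formal exponent}\label{integ}

In this subsection and the next, until the end of the proof of the theorem, we assume that a degenerate class exists. We keep the notation $L$, $\eps$ of Lemma \ref{parity}.

As $N$ is even, $\zeta'$ is a Laurent series $\sum_{m\le L}b_m\tau^m$ in $\tau=e^{ix}$, with $b_L\neq0$. Put
$$w=\sum_{|m|\le L}w_m\tau^m=\pm\sum_{m=1}^L(b_m\tau^m+\bar b_m\tau^{-m}).$$
The sign will be chosen below. This is a real trigonometric polynomial with zero mean. Let $Q$ be a real trigonometric polynomial with $Q'=w$. Since $(\zeta')^2=V$ and $V$ is real,
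$$V-w^2=\sum_{|m|\le L}g_m\tau^m.$$
The operator $H_0=e^{-Q}He^Q=-\partial^2-2w\partial+V-w^2-w'$ acts on exponentials by
\begin{equation}
H_0e^{i\alpha x}=\alpha^2e^{i\alpha x}+\sum_{|m|\le L}\bigl(g_m-i(2\alpha+m)w_m\bigr)e^{i(\alpha+m)x}.
\label{act}
\end{equation}
Define $\alpha_0$ by
\begin{equation}
2\alpha_0+L=\frac{g_L}{iw_L}.
\label{expo}
\end{equation}
Then $\alpha_0$ is the exponent of the formal solution $e^Q\tau^{\alpha_0}(1+O(\tau^{-1}))$ at infinity.

\begin{lemma}\label{elem}
The number $d$ of edges $E$ with $\Delta(E)=2\eps$ is finite and positive. For one choice of the sign of $w$, the number $2\alpha_0$ is a nonnegative integer, and at each of these edges the eigenvector of $M$ has the form $e^Qf$. Here $f$ is real on $\rr$ and is a finite linear combination of exponentials $e^{i\alpha x}$ with $2\alpha\in\zz$ and $|\alpha|\le\alpha_0$.
\end{lemma}

\begin{proof}
Such edges exist. For $\eps=1$ take $\la_0$. For $\eps=-1$ some odd gap is open, by Proposition \ref{borg}.

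Let $E$ be one of them. The kernel and the image of $M(E)-\eps$ are both spanned by one real solution $\chi$. Let $J$ be the set of those $j$ for which $y_j$ is proportional to $\chi$. By (\ref{wr}), the set $J$ is $N$-periodic and contains no two consecutive integers. If $j+L\notin J$, then $(M-\eps)y_{j+L}$ is a nonzero multiple of $\chi$, and so $j\in J$ by (\ref{half}). Thus $J$ contains at least half of the residues modulo $N$. It follows that $J$ consists of all even or of all odd integers. In other words, every second Stokes multiplier vanishes.

The half-strips $\Pi_j$, $j\in J$, cover the half-plane $\im x\le-\sigma_0$, and in all of them (\ref{sub}) has the same sign in the exponent. Moreover, $\zeta=\pm Q+O(1+|x|)$ there. So, for a suitable sign of $w$, the entire function $f=e^{-Q}\chi$ is $O(e^{C|\im x|})$ as $\im x\to-\infty$, $0\le\re x\le2\pi$. It is real on $\rr$, so the same bound holds as $\im x\to+\infty$. Since $f(x+2\pi)=\eps f(x)$, it is a finite linear combination of exponentials $e^{i\alpha x}$ with $2\alpha\in\zz$. Its set of exponents is symmetric about $0$.

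Let $\alpha\ge0$ be the largest exponent. The coefficient at $e^{i(\alpha+L)x}$ in the equation $H_0f=Ef$ gives $\alpha=\alpha_0$. So the right-hand side of (\ref{expo}) is positive. It changes sign together with $w$, and hence the suitable sign of $w$ is the same for all our edges.

The functions $f$ for different edges are eigenfunctions of $H_0$ with different eigenvalues. They are linearly independent and lie in one finite-dimensional space. So $d<\infty$.
\end{proof}

\subsection{The form of the potential}\label{form}

Let $E_1,\dots,E_d$ be the edges of Lemma \ref{elem}, and let $\chi_l=e^Qf_l$ be the corresponding eigenvectors. The space $F$ spanned by $f_1,\dots,f_d$ is invariant under $H_0$.

\begin{proposition}\label{mono}
The space $F$ is spanned by exponentials, and $w(x+\pi)=-w(x)$.
\end{proposition}

\begin{proof}
Put $P(\la)=\prod_l(\la-E_l)$. The function $\det(M-\eps)=2-\eps\Delta$ has simple zeros at the points $E_l$. Its other zeros are double, and $M-\eps$ vanishes at them. Hence $2-\eps\Delta=Pb^2$ for an entire function $b(\la)$, and the operator $S=(M-\eps)/b$ is entire of finite order. Its eigenvalues $\kappa=(\mu-\eps)/b$ and $\kappa^*=(\mu^{-1}-\eps)/b$ satisfy
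$$\kappa^2=-\eps\mu P,\qquad(\kappa^*)^2=-\eps\mu^{-1}P.$$
So Lemma \ref{inter} applies with $t=\pi$ and our number $d$.

The resulting operator $D$ annihilates $\chi_1,\dots,\chi_d$, because $S(E_l)\chi_l=0$. Therefore its order is exactly $d$. Its leading coefficient $a_0$ is constant and its other coefficients are entire. By Liouville's formula, the Wronskian
$$W(\chi_1,\dots,\chi_d)=e^{dQ}W(f_1,\dots,f_d)$$
has logarithmic derivative $-a_1/a_0$ and has no zeros in $\cc$. The function $W(f_1,\dots,f_d)$ is a Laurent polynomial in $e^{ix/2}$ without zeros, so it is a multiple of one exponential.

Thus $a_1/a_0=-dw+\const$, and (\ref{crum}) becomes $V(x-\pi)-V(x)=-2dw'(x)$. The left-hand side changes sign under the shift by $\pi$. As $w$ has zero mean, $w(x+\pi)=-w(x)$.

Let $\alpha_1^+>\dots>\alpha_d^+$ be the numbers that occur as the largest exponent of a nonzero element of $F$. Let $\alpha_1^->\dots>\alpha_d^-$ be those that occur as the smallest exponent. The elements of $F$ with all exponents at most $\alpha_l^+$ form a subspace of dimension $d-l+1$, and so $\alpha_l^-\le\alpha_l^+$. By the Vandermonde formula, the largest and the smallest exponents of $W(f_1,\dots,f_d)$ are $\sum\alpha_l^+$ and $\sum\alpha_l^-$. They coincide, hence $\alpha_l^-=\alpha_l^+$ for all $l$. The elements of $F$ with all exponents at least $\alpha_l^-$ form a subspace of dimension $l$. It meets the previous subspace nontrivially, so $e^{i\alpha_l^+x}\in F$.
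\end{proof}

{\bf End of the proof of Theorem \ref{main}.} Suppose that the closed gaps do not have density zero. By Lemma \ref{dens} a degenerate class exists, so all the above results apply. Let $\mathcal A$ be the set of the $d$ exponents $\alpha$ with $e^{i\alpha x}\in F$. It is symmetric about $0$. If $\alpha\in\mathcal A$, then every exponential that occurs in (\ref{act}) with a nonzero coefficient belongs to $F$.

The coefficient with $m=L$ equals $2iw_L(\alpha_0-\alpha)$. So $\alpha+L\in\mathcal A$ for every $\alpha\in\mathcal A$ other than $\alpha_0$. Therefore
$$\mathcal A=\{\alpha_0,\ \alpha_0-L,\ \dots,\ \alpha_0-(d-1)L\}.$$
By symmetry $2\alpha_0=(d-1)L$, and (\ref{expo}) gives $g_L=idLw_L$. For $0<|m|<L$ and $\alpha\in\mathcal A$ we have $\alpha+m\notin\mathcal A$, and hence
$$g_m=i(2\alpha+m)w_m.$$
There are two cases.

1) $d=1$. Then $\mathcal A=\{0\}$ and $g_m=imw_m$ for all $m\neq0$. So $V=w^2+w'+\const$.

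2) $d\ge2$. Using two different values of $\alpha$, we get $w_m=g_m=0$ for $0<|m|<L$. So $V=w^2+dw'+\const$, and $w$ contains only the harmonics $\pm L$. Since the least period of $V$ is $2\pi$, we have $L=1$.

In both cases $w(x+\pi)=-w(x)$, by Proposition \ref{mono}. Thus $V$ is exceptional.

Conversely, let $V$ be exceptional. We first check that all but finitely many gaps with $n\equiv d-1\pmod2$ are closed. If $\deg w=1$, then after a translation $w=a\sin x$ and
$$V=da\cos x-\tfrac12a^2\cos2x+\const,$$
so this is the theorem on the Whittaker--Hill equation quoted in the introduction. Now let $d=1$ and $V=w^2+w'+\la_*$. Then $H-\la_*=-(\partial+w)(\partial-w)\ge0$. The real operator $(Sy)(x)=(y'-wy)(x+\pi)$ commutes with $H$ and $M$, and $S^2=-(\la-\la_*)M$ on solutions. Suppose that an even gap is open, and let $E>\la_*$ be one of its ends. The real periodic solution at $E$ is unique up to a factor, so it is an eigenvector of $S$ with a real eigenvalue. The square of this eigenvalue is $-(E-\la_*)<0$, which is impossible.

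It remains to consider the gaps of the other parity. By Lemma \ref{dens}, all classes with $n\equiv d-1\pmod2$ are degenerate. By Lemma \ref{parity}, the other classes are not. By Lemma \ref{dens} again, their closed gaps have density zero. Theorem \ref{main} is proved. \hfill$\Box$

\subsection{Sporadic closed gaps: what remains open}\label{state}

Theorem \ref{main} accounts for all closed gaps except a set of density zero. Our method says nothing about an individual gap in a nondegenerate class. Such a gap can be closed only if the function $\wt G$ of Lemma \ref{dens} vanishes at one prescribed point, and a function of subexponential growth may do so along a sparse sequence. We have not been able to answer the following question.

\medskip
{\bf Question B.} {\it Can a non-exceptional real trigonometric polynomial with least period $2\pi$ have infinitely many closed gaps?}

\end{document}
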